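\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Not Pfaffian, by degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freitag (2021) proved that a strongly minimal differential equation of order at least two prevents a holomorphic function from having Pfaffian real and imaginary parts. He applied this to the $j$-function through the strong minimality theorem of Freitag and Scanlon. This note gives short proofs of both results. For the $j$-function, the strong minimality theorem is replaced by a comparison of degrees in Ramanujan's three differential equations, so that no model theory, differential Galois theory or functional transcendence theorem is needed. The proofs also rule out the real part and the imaginary part separately.
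\end{abstract}

\maketitle

\section{Why another proof?}

Khovanskii's Pfaffian functions \cite{Kh} are the solutions of triangular systems of first order polynomial differential equations. Their zeros can be counted effectively, so it matters in diophantine geometry which classical functions belong to the class. Binyamini and Novikov \cite{BN} doubted that Klein's $j$-function does. Freitag \cite{Fr} confirmed the doubt, and answered a question of Bianconi \cite{Bi}, by showing that $\re f$ and $\im f$ are not both algebraic over a Pfaffian chain in either of the following situations:
\begin{itemize}
\item $f$ is the $j$-function \cite[Theorem 3.3]{Fr};
\item the algebraic closure of $\CC(z,f,f',\ldots)$ contains a nonalgebraic solution of a strongly minimal equation of order at least two, whose coefficients may involve another element of that field \cite[Theorem 3.5]{Fr}.
\end{itemize}
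We reprove these results as Theorems \ref{jthm} and \ref{general}.

In \cite{Fr}, the case of $j$ rests on the strong minimality of its third order differential equation, and this is by far the deepest step. Freitag and Scanlon \cite{FS} obtained it from Pila's modular Ax--Lindemann--Weierstrass theorem with derivatives, and so ultimately from o-minimal point counting. Aslanyan \cite{As} derives it from the Ax--Schanuel theorem for $j$, and Casale, Freitag and Nagloo \cite{CFN} use differential Galois theory. The short proof of Casale, DeVilbiss, Freitag and Nagloo \cite{CDFN} combines geometric stability theory, Kimura's classification of the hypergeometric equations solvable by quadratures, and an irreducibility theorem of Nishioka \cite{Ni}.

Nishioka's theorem is the closest result preceding \cite{Fr}. It says that a Schwarz triangle function lies in no tower of differential fields over $\CC$ whose steps have transcendence degree at most two, and it could itself replace strong minimality in the application to $j$.\footnote{We quote this theorem from \cite[Theorem 1.2]{CDFN}, and have not compared our computation with its original proof.} Further obstructions to being Pfaffian, based on binding groups and on differential forms, have recently been found by Freitag, Jimenez and Nagloo \cite{FJN}.

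We use none of these results. All our fields have characteristic zero. For an element $g$ of an extension of a differential field $F$, write $F\gen g$ for the differential field it generates, and put
$$\ord(g/F)=\trdeg_F F\gen g .$$
Our substitute for the strong minimality theorem is the following statement, proved in Subsection \ref{degrees} by looking at leading terms.

\begin{thm}\label{key}
Let $F$ be an algebraically closed differential field. Suppose that $P,Q,R$ lie in a differential field extension of $F$, that $Q^3\neq R^2$, and that
\begin{equation}\label{ram}
Q=P^2-12P',\qquad R=PQ-3Q',\qquad Q^2=PR-2R'.
\end{equation}
Then $\ord(P/F)\neq1$.
\end{thm}

What we contribute is the proof, since a statement of this kind also follows from strong minimality. Expanding a hypothetical solution of low order in a Puiseux series is an established method; see \cite{CFN} and \cite[Section 3]{CDFN}, where the expansion leads to a Riccati equation whose algebraic solutions must then be excluded. We expand in the Eisenstein series $P=E_2$ instead, and the leading terms are already contradictory.

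The link with Pfaffian chains is Lemma \ref{chain}. Its idea, to stop at the first member of the chain over which a function becomes algebraic, is Freitag's. In \cite{Fr} it is followed by reductions which position the real part, the imaginary part and the coefficients of the equation within the chain. We avoid those reductions by using the derivation $\partial/\partial z$ on complex valued real analytic functions, and by adjoining the chain to an arbitrary base field. This is the whole of the simplification for Theorem \ref{general}, where strong minimality is a hypothesis.

\section{Pfaffian chains}

We write $z=x+iy$. A domain is a nonempty connected open subset of $\CC=\RR^2$.

\begin{defn}
Real analytic functions $f_1,\ldots,f_l$ on a domain $V$ form a \emph{Pfaffian chain} if, for every $k$, both $\partial f_k/\partial x$ and $\partial f_k/\partial y$ belong to $\RR[x,y,f_1,\ldots,f_k]$. Holomorphic functions $f_1,\ldots,f_l$ on $V$ form a \emph{$\CC$-Pfaffian chain} if $df_k/dz\in\CC[z,f_1,\ldots,f_k]$ for every $k$. By a \emph{chain} we mean one of either kind. A function is \emph{algebraic over the chain} if its restriction to $V$ is algebraic over $\CC(x,y,f_1,\ldots,f_l)$.
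\end{defn}

Recall that a derivation extends uniquely to an algebraic extension. Moreover, if a derivation maps a subfield $E$ into its algebraic closure $E^{alg}$, then it preserves $E^{alg}$, as one sees by differentiating minimal polynomials. For $f$ holomorphic on a domain, let $\acl(f)$ be the differential field $\CC(z)\gen f^{alg}$, with derivation $d/dz$.

\begin{lem}\label{chain}
Let $f$ be holomorphic on a domain $U$, and suppose that one of $f$, $\re f$, $\im f$ is algebraic over a chain on a domain $V\subseteq U$. Let $K$ be a differential field with $\CC\subseteq K\subseteq\acl(f)$, and let $g\in\acl(f)$ be transcendental over $K$. Then, inside some differential extension of $\acl(f)$, there is an algebraically closed differential field $F\supseteq K$ with $\ord(g/F)=1$.
\end{lem}

\begin{proof}
The complex valued real analytic functions on $V$ form an integral domain. Let $\Omega$ be the algebraic closure of its fraction field, with the derivation $\partial=\frac12(\partial/\partial x-i\,\partial/\partial y)$. This derivation is $d/dz$ on holomorphic functions and is zero on their conjugates. So we may regard $\acl(f)$ as a differential subfield of $\Omega$, and
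$$\partial f=2\,\partial\re f=2i\,\partial\im f.$$

Let $f_1,\ldots,f_l$ be the chain, and put
$$(u_1,\ldots,u_m)=(x,y,f_1,\ldots,f_l,f),\qquad K_k=K(u_1,\ldots,u_k)^{alg}\subseteq\Omega .$$
By the chain equations, $K_0,\ldots,K_{m-1}$ are differential fields. The last of them contains one of $f$, $\re f$, $\im f$, and hence contains $\partial f$. Thus $K_m$ is a differential field too. It contains $z$ and $f$, so it contains $g$, whereas $K_0$ does not. Take the least $k$ with $g\in K_k$, and let $F=K_{k-1}$. Then $1\leq\ord(g/F)\leq\trdeg_F K_k\leq1$.
\end{proof}

\section{No Pfaffian chains}

\subsection{Ramanujan's equations don't allow order one}\label{degrees}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\Delta=Q^3-R^2\neq0$. By \eqref{ram}, the elements $Q,R,\Delta$ lie in $F\gen P$, and
\begin{equation}\label{delta}
\Delta'=Q^2(PQ-R)-R(PR-Q^2)=P\Delta .
\end{equation}
Suppose that $\ord(P/F)=1$. Then $P$ is transcendental over $F$, and $F\gen P$ is algebraic over $F(P)$. The field of Puiseux series in $1/P$ over $F$ is algebraically closed (the Newton--Puiseux theorem, \cite[Chapter IV, \S3]{Wa}), so we may embed $F\gen P$ in it over $F(P)$. Each $u\in F\gen P$ is then a series $\sum a_rP^r$ with $a_r\in F$, whose exponents are rational, bounded above, and have a common denominator. Let $\deg u$ be the largest exponent which occurs, with $\deg0=-\infty$. We have
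\begin{equation}\label{der}
u'=\sum a_r'P^r+P'\sum ra_rP^{r-1},
\end{equation}
because the two sides are derivations which agree on $F(P)$, and hence on its algebraic extension $F\gen P$. Note that the first sum has degree at most $\deg u$. Let $d=\deg P'$.

\smallskip
\emph{Suppose $d<2$.} Then \eqref{der} gives $\deg\Delta'<1+\deg\Delta$, contrary to \eqref{delta}.

\smallskip
\emph{Suppose $d>2$.} If $\deg u>0$, then \eqref{der} gives $\deg u'=\deg u+d-1>\deg(Pu)$. So the three equations \eqref{ram} yield in turn
$$\deg Q=d,\qquad \deg R=2d-1,\qquad \deg Q^2=3d-2.$$
Hence $2d=3d-2$, contrary to $d>2$.

\smallskip
\emph{Suppose $d=2$.} Write $P'=cP^2+\cdots$ with $c\neq0$, the dots standing for lower powers of $P$. By \eqref{der}, if $u=bP^r+\cdots$ (with $b=0$ allowed), then $u'=rcbP^{r+1}+\cdots$. With $a=1-12c$, the equations \eqref{ram} yield in turn
$$Q=aP^2+\cdots,\qquad R=(1-6c)aP^3+\cdots,\qquad Q^2=(1-6c)^2aP^4+\cdots.$$
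Hence $a^2=(1-6c)^2a=a^2+36c^2a$, so $a=0$ and $c=1/12$. The leading coefficients in \eqref{delta} give $c\deg\Delta=1$, that is, $\deg\Delta=12$. But $\deg Q\leq2$ and $\deg R\leq3$, so $\deg\Delta\leq6$, a contradiction.
\end{proof}

\subsection{So the $j$-function isn't Pfaffian}

For $z$ in the upper half plane $\mathbb H$, put $q=e^{2\pi iz}$ and consider the Eisenstein series
$$P=1-24\sum_{n\geq1}\frac{nq^n}{1-q^n},\quad Q=1+240\sum_{n\geq1}\frac{n^3q^n}{1-q^n},\quad R=1-504\sum_{n\geq1}\frac{n^5q^n}{1-q^n}.$$
Here $\Delta=Q^3-R^2=1728q+O(q^2)$ is nonzero, and $j=1728\,Q^3/\Delta$ by definition. All that we take from the theory of modular forms is Ramanujan's identities \cite{Ra}: these series satisfy \eqref{ram} for the derivation $u'=\frac1{2\pi i}\,du/dz$.

\begin{thm}\label{jthm}
None of $j$, $\re j$, $\im j$ is algebraic over a Pfaffian or $\CC$-Pfaffian chain on any domain $V\subseteq\mathbb H$.
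\end{thm}

\begin{proof}
By \eqref{ram} and \eqref{delta} we have $j'/j=3Q'/Q-P=-R/Q$. Since $j/(j-1728)=Q^3/R^2$, it follows that
$$Q=\frac{(j')^2}{j(j-1728)},\qquad \Delta=\frac{1728\,Q^3}{j},\qquad P=\frac{\Delta'}{\Delta}.$$
So the nonconstant function $P$ lies in $\acl(j)$. If the theorem were false, Lemma \ref{chain} with $f=j$, $K=\CC$ and $g=P$ would give an algebraically closed differential field $F\supseteq\CC$ with $\ord(P/F)=1$. Dividing the derivation by $2\pi i$ changes neither the differential subfields containing $\CC$ nor this order, so this contradicts Theorem \ref{key}.
\end{proof}

\subsection{Strongly minimal equations in general}

A differential equation over $K$ is \emph{strongly minimal} if its solution set $X$ in a sufficiently saturated differentially closed field is infinite, and each definable subset of $X$ is finite or cofinite. Finitely many inequations may be included in the definition of $X$. The order $n$ of $X$ is the order of a generic solution, which is the same over every differential field $F\supseteq K$; see \cite{MMP}.

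Finite $F$-definable sets consist of elements algebraic over $F$. So a solution $g$ transcendental over $F$ lies in exactly those $F$-definable subsets of $X$ which are cofinite. It therefore satisfies the same differential equations over $F$ as a generic solution does. This gives the usual algebraic form of the hypothesis, which is also the form used in \cite{Fr}:
\begin{equation}\label{sm}
\ord(g/F)\in\{0,n\}\quad\text{for all $g\in X$ and all differential fields $F\supseteq K$.}
\end{equation}

\begin{thm}\label{general}
Let $f$ be holomorphic on a domain $U$, and let $g,h\in\acl(f)$. Suppose that $g$ is transcendental over $K=\CC(z)\gen h$ and satisfies a strongly minimal differential equation over $K$ of order $n\geq2$. Then none of $f$, $\re f$, $\im f$ is algebraic over a Pfaffian or $\CC$-Pfaffian chain on any domain $V\subseteq U$.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{chain} gives $F\supseteq K$ with $\ord(g/F)=1$, contrary to \eqref{sm}.
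\end{proof}

This contains \cite[Theorem 3.5]{Fr}. The case $g=f$, $h=0$ contains \cite[Theorems 3.2 and 3.4]{Fr}.

\begin{rem}
The requirement that the solution be nonalgebraic is written out in \cite[Theorem 3.4]{Fr} and is tacit in \cite[Theorem 3.5]{Fr}. It cannot be dropped. For instance, the Painlev\'e equation $w''=2w^3+zw$ is strongly minimal (see \cite{NP}), and one could otherwise take $f=g=h=0$.
\end{rem}

\begin{rem}
Suppose only that the type of $g$ over $K$ has Lascar rank one and order $n\geq2$, as in \cite[Subsection 3.4]{Fr}. Its nonforking extensions have order $n$ and its forking extensions are algebraic. So again $\ord(g/F)\in\{0,n\}$, and the proof of Theorem \ref{general} applies unchanged.
\end{rem}

\end{document}
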